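\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lower tail of the spectral radius]{The lower tail of the spectral radius of elliptic Ginibre matrices and radial Coulomb gases with broken symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider real, complex and symplectic elliptic Ginibre matrices of size $N$ with non-Hermiticity parameter $\tau\in(0,1)$. For every $R>0$ we compute the exponential rate, at speed $N^2$, of the probability that the spectral radius is at most $R$. The rate function has three regimes, separated by $R=\sqrt{(1-\tau^2)/(1+2\tau)}$ and $R=1+\tau$, and the critical exponent is $7/2$ at both points. The result follows from a general theorem. For an arbitrary radial potential perturbed by a linear field or by a point charge, we express the planar equilibrium measure and its energy through the solution of a one-dimensional constrained equilibrium problem. As a second application, we obtain the exponential rate of the large moments of the characteristic polynomial for general rotation-invariant normal matrix ensembles.
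\end{abstract}

\maketitle

\section{Introduction and main results}

The spectral radius of a matrix decides whether the associated linear recursion is stable, and its distribution is a basic object of non-Hermitian random matrix theory \cite{BF25}. Its two tails are of different natures. A single eigenvalue can make the spectral radius too large, at a cost exponential in the dimension $N$. To make it too small, a positive fraction of the eigenvalues has to move, and the cost is exponential in $N^2$. The rate is then the energy of a Coulomb gas behind a hard wall. For extreme eigenvalues of Gaussian Hermitian matrices, this energy was computed in \cite{BDG01,DM06}.

In the plane, the lower tail is well understood when the potential is rotation invariant. The rate for the Ginibre ensemble is given in \cite{CMV16} (see also \cite{ATW14}), and for a large class of radial potentials it vanishes to third order at the edge \cite{CFLV17}. Without this symmetry much less is known, even for the elliptic Ginibre ensembles, which interpolate between Ginibre and Hermitian matrices. Their upper tail was recently obtained by Byun, Lee and Oh \cite{BLO26}; see \cite{XZ25} for the Ginibre case. For the lower tail, the balayage method of Charlier \cite{Ch23} applies as long as the wall lies inside the limiting ellipse. If the wall crosses the ellipse, the gas escapes sideways and acquires an unknown free boundary. Constrained problems of this kind have been studied for half-spaces in \cite{ASZ14,BLY26}. For the circular wall, to our knowledge, neither the equilibrium measure nor its energy has been found. This leaves out the whole range between the two semi-axes, and in particular all deviations close to the typical value.

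A related difficulty appears when a point charge is inserted off the centre of a radial potential. This problem has been solved one potential at a time, for instance for the Ginibre \cite{BBLM15}, spherical \cite{BFL25} and truncated unitary \cite{BCM26} ensembles; see also \cite{GM25} for power weights.

In this work we treat both problems by one method. We start from the strategy used by Byun and Yoo \cite{BY25} for the elliptic potential with a point charge: the poles of the Schwarz function first restrict the possible shapes of the droplet, and a conformal map then identifies it. In our setting the complement of the droplet is no longer a quadrature domain and the conformal map is not rational. However, $z$ times the Schwarz function is \emph{real} on the droplet, whatever the radial potential. Counting its poles shows that it is itself a conformal map onto a slit plane, and this makes the problem one-dimensional.

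\medskip

We now fix the notation. Let $\tau\in(0,1)$, and let $X$ be an $N\times N$ matrix with real $(\beta=1)$, complex $(\beta=2)$ or quaternion $(\beta=4)$ entries and density proportional to
\[
\exp\Big(-\frac{\beta N}{2(1-\tau^2)}\re\operatorname{Tr}\big(XX^*-\tau X^2\big)\Big).
\]
We write $\rad(X)$ for its spectral radius. For a potential $Q:\C\to(-\infty,\infty]$ and a probability measure $\mu$, set
\[
I_Q(\mu):=\iint\log\frac1{|z-\zeta|}\ud\mu(z)\ud\mu(\zeta)+\int Q\ud\mu .
\]
Suppose that $Q$ is lower semicontinuous, is finite on a set of positive capacity, and satisfies $Q(z)-2\log|z|\to\infty$ at infinity. Then $I_Q$ has a unique minimiser $\mu_Q$, whose support is compact and is called the droplet \cite{ST97}. The potential of the elliptic ensembles is
\[
Q^{\rm e}(z):=\frac{|z|^2-\tau\re z^2}{1-\tau^2}.
\]
Its equilibrium measure is uniform on the ellipse with semi-axes $1\pm\tau$ and has energy $3/4$. Let $Q_R$ equal $Q^{\rm e}$ for $|z|\le R$ and $+\infty$ for $|z|>R$, and put
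\begin{equation}\label{def Psi}
\mu_R:=\mu_{Q_R},\qquad \Psi(R):=I_{Q_R}(\mu_R)-\frac34,\qquad x:=\frac{R^2}{1-\tau^2}.
\end{equation}

\begin{defn}[Regimes of the radius]\label{Def_regimes}
Let $R_{\rm c}:=\sqrt{(1-\tau^2)/(1+2\tau)}$, so that $1-\tau<R_{\rm c}<1+\tau$.
\begin{itemize}
\item (Regime I) $0<R\le R_{\rm c}$. Here we set $a:=1-2\tau x$ and $b:=1+2\tau x$.
\item (Regime II) $R_{\rm c}<R<1+\tau$. Here $(a,b)$ is the solution with $0<a<x<b$ of
\begin{equation}\label{eq ab}
\frac1\pi\int_a^b\frac{\log\min(s,x)}{\sigma(s)}\ud s=\log\frac{b-a}{4\tau},
\qquad
\frac{a+b}2-\frac1\pi\int_a^x\frac{\sigma(s)}{s}\ud s=1,
\end{equation}
where $\sigma(s):=\sqrt{(s-a)(b-s)}$. We prove in Section~\ref{Sec_wall} that this solution exists and is unique.
\item (Regime III) $R\ge1+\tau$.
\end{itemize}
\end{defn}

Our first result gives the lower tail in all regimes and symmetry classes.

\begin{thm}[\textbf{Lower tail of the spectral radius}]\label{Thm_tail}
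For $\beta\in\{1,2,4\}$, $\tau\in(0,1)$ and $R>0$,
\begin{equation}\label{eq LDP}
\lim_{N\to\infty}\frac1{N^2}\log\mathbb P\big(\rad(X)\le R\big)=-\frac\beta2\,\Psi(R),
\end{equation}
and $\Psi$ is given as follows.
\begin{itemize}
\item[\textup{(i)}] In \textup{Regime I}, $\Psi(R)$ equals
\[
\Psi_{\rm I}(R):=-\log R-\frac34+x-\frac{1+2\tau^2}4x^2 .
\]
\item[\textup{(ii)}] In \textup{Regime II},
\begin{align*}
\Psi(R)&=\frac12\log\frac{4\tau}{(1-\tau^2)(b-a)}-\frac{a+b-2x}4\,\omega_1-\frac{\sigma(x)}{2\pi}+\frac{1-x^2}8\\
&\quad+\frac{(x-a)^2(\sqrt a\,\omega_1+\sqrt b\,\omega_2)^2-(b-x)^2(\sqrt b\,\omega_1+\sqrt a\,\omega_2)^2}{8(b-a)},
\end{align*}
where
\[
\omega_1:=\frac2\pi\arctan\sqrt{\frac{b-x}{x-a}},\qquad
\omega_2:=\frac2\pi\arctan\sqrt{\frac{b(x-a)}{a(b-x)}} .
\]
\item[\textup{(iii)}] In \textup{Regime III}, $\Psi(R)=0$.
\end{itemize}
\end{thm}

We next describe the measure $\mu_R$ in Regimes I and II. For $s,y\in(a,b)$ let
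\[
\varphi(s):=\arccos\frac{2s-a-b}{b-a},\qquad
K(s,y):=\log\bigg|\frac{\sin\frac12(\varphi(s)+\varphi(y))}{\sin\frac12(\varphi(s)-\varphi(y))}\bigg|\ge0 .
\]
Define $\rho:=1$ on $(0,a]$, $\rho:=0$ on $[b,\infty)$, and
\begin{equation}\label{def rho}
\rho(s):=\frac{\varphi(s)}\pi-\frac1{\pi^2}\int_a^xK(s,y)\frac{\ud y}y,\qquad a<s<b .
\end{equation}
Throughout, an integral from $a$ to $x$ is read as zero if $x\le a$, which is the case in Regime I. We write $\ud A=d^2z/\pi$.

\begin{thm}[\textbf{Constrained droplet and critical exponents}]\label{Thm_droplet}
In \textup{Regimes I} and \textup{II}, $\mu_R$ is the image of the measure $\frac1{2\pi}\ud s\ud\theta$ on
\[
\big\{(s,\theta)\in(0,\infty)\times[0,2\pi):\operatorname{dist}(\theta,\pi\mathbb Z)<\tfrac\pi2\rho(s)\big\}
\]
under the map $(s,\theta)\mapsto\sqrt{(1-\tau^2)\min(s,x)}\,e^{i\theta}$. Moreover, the following hold.
\begin{itemize}
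\item[\textup{(i)}] In \textup{Regime I}, $\mu_R$ is the sum of $\ud A/(1-\tau^2)$ on the whole disc and of $(1-x+2\tau x\cos2\theta)\frac{\ud\theta}{2\pi}$ on the wall.
\item[\textup{(ii)}] In \textup{Regime II}, the part of $\mu_R$ on the wall is supported on two disjoint arcs. Both extend beyond the support of the two-dimensional part.
\item[\textup{(iii)}] With $C_\tau:=64\sqrt2/(105\pi\sqrt\tau)$, we have
\begin{align}
\Psi(R)&\sim\frac{C_\tau}{(1-\tau)(1+\tau)^{3/2}}\,(1+\tau-R)^{7/2},&&R\uparrow1+\tau,\label{eq upper exponent}\\
\Psi(R)-\Psi_{\rm I}(R)&\sim C_\tau(1+2\tau)^{3/2}\Big(\frac R{R_{\rm c}}-1\Big)^{7/2},&&R\downarrow R_{\rm c}.\label{eq lower exponent}
\end{align}
\end{itemize}
\end{thm}

\begin{rem}[Comparison with known cases]
As $\tau\to0$, Regime II disappears and $\Psi_{\rm I}$ tends to $R^2-\frac14R^4-\log R-\frac34$, the rate of \cite{CMV16}. The range $R\le1-\tau$, in which the wall lies in the ellipse, is the one covered by \cite{Ch23}. Theorem~\ref{Thm_tail} shows that nothing happens at $R=1-\tau$: the gas fills the disc up to the larger radius $R_{\rm c}$. By \eqref{eq upper exponent}, the third-order transition of \cite{CFLV17} does not survive for any $\tau>0$.
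\end{rem}

We now turn to the general theorem behind these results. Let $V:[0,\infty)\to(-\infty,\infty]$ be lower semicontinuous and finite at some $r>0$. No smoothness or convexity is assumed. We consider
\begin{equation}\label{def Q}
Q(z)=V(|z|)-2\re H(z)
\end{equation}
in the following two cases, each of which comes with a number $L$ and a M\"obius map $M$.
\begin{itemize}
\item[(A)] (Linear field) $H(z)=tz$ with $t>0$, and $\liminf_{r\to\infty}V(r)/r>2t$. Here $L:=\infty$ and $M(w):=w/t$.
\item[(B)] (Point charge) $H(z)=c\log(1+z/p)$ with $c,p>0$, and $\liminf_{r\to\infty}V(r)/\log r>2(1+c)$. Here $L:=1+c$ and $M(w):=pw/(L-w)$.
\end{itemize}
For $0<s<L$ define
\begin{equation}\label{def v}
V^*(s):=\max_{r>0}\big(2s\log r-V(r)\big),\qquad B(s):=\int_0^s\log M(y)\ud y,\qquad v:=2B-V^* .
\end{equation}
The function $V^*$ is convex. Where it is differentiable, hence outside a countable set, the maximiser is unique and equals $r(s):=\exp(\frac12(V^*)'(s))$. Let
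\[
J_V(\rho):=\iint\log\frac1{|s-y|}\rho(s)\rho(y)\ud s\ud y+\int v(s)\rho(s)\ud s
\]
on the set of functions $\rho:(0,L)\to[0,1]$ with integral one. The field $v$ extends continuously to finite endpoints, and it grows at least linearly if $L=\infty$. Thus $J_V$ is strictly convex and has weakly compact sublevel sets, and it has a unique minimiser $\rho_V$. This is a constrained equilibrium problem in the sense of \cite{Ra96,DS97}.

\begin{thm}[\textbf{Reduction to one dimension}]\label{Thm_general}
In both cases, $\mu_Q$ is the image of the measure $\frac1{2\pi}\ud s\ud\theta$ on
\[
\{(s,\theta):0<s<L,\ |\theta|<\pi\rho_V(s)\}
\]
under the map $(s,\theta)\mapsto r(s)e^{i\theta}$. Its energy is
\begin{equation}\label{eq energy identity}
I_Q(\mu_Q)=J_V(\rho_V)-\frac32-2\int_0^1B(s)\ud s .
\end{equation}
\end{thm}

\begin{rem}[Examples]
In case (B), the Ginibre, spherical and truncated unitary ensembles correspond to $V=r^2$, $\alpha\log(1+r^2)$ and $-\alpha\log(1-r^2)$. These give $r(s)^2=s$, $s/(\alpha-s)$ and $s/(\alpha+s)$ respectively. In case (A), the choice $V=r^2$ for $r\ge R$ and $V=\infty$ for $r<R$ describes the Ginibre ensemble with an empty disc centred at distance $t$ from the origin. This disc may cross the edge of the spectrum. The substitution $z\mapsto z^n$, used as in \cite{BM15}, extends the theorem to the potentials $V(|z|)-2\re H(z^n)$.
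\end{rem}

\begin{cor}[\textbf{Moments of characteristic polynomials}]\label{Cor_moments}
In case \textup{(B)}, suppose that $V$ is continuous as a map into $(-\infty,\infty]$. Let $z_1,\dots,z_N$ have joint density proportional to $\prod_{j<k}|z_j-z_k|^2\prod_je^{-NV(|z_j|)}$. Then
\[
\lim_{N\to\infty}\frac1{N^2}\log\mathbb E\prod_{j=1}^N|z_j+p|^{2cN}=2c\log p+J_V(\one_{(0,1)})-J_V(\rho_V).
\]
\end{cor}

\begin{rem}[Related ideas]
Partition functions of normal matrix models can be expanded in Schur functions, which leads to discrete ensembles \cite{OS05}. Inversion formulas resembling \eqref{eq f} below occur in the formal large $N$ analysis of character expansions \cite{KSW96}. These expansions suggest an identity of the type \eqref{eq energy identity}, although we do not use them. Taking a derivative of the potential as the new variable is the classical hodograph method for free boundaries.
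\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{Sec_regular} determines the droplet for smooth subharmonic potentials. Section~\ref{Sec_general} removes these assumptions and computes the energy. In Section~\ref{Sec_wall} we solve the one-dimensional problem attached to the circular wall. The proofs of the results stated above are completed in Section~\ref{Sec_proofs}.

\section{Schwarz function and a priori description of the droplet}\label{Sec_regular}

We call $V$ \emph{regular} if, in addition to the standing assumptions, $z\mapsto V(|z|)$ is $C^2$ and subharmonic on $\C$. In this section we prove the first assertion of Theorem~\ref{Thm_general} for regular $V$.

The function $q(r):=rV'(r)/2$ is then nondecreasing with $q(0)=0$, and the maximisers in \eqref{def v} are the solutions of $q(r)=s$. Write $\mu=\mu_Q$ and $\Delta=\partial\bar\partial$. Since $Q$ is $C^2$ near the droplet, $\mu$ has the bounded density $\Delta Q$ on its support \cite[Section~3]{HM13}. By the variational conditions \cite[Theorem~I.1.3]{ST97}, there is a constant $\ell_Q$ such that the subharmonic function
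\[
u(z):=2\int\log|z-\zeta|\ud\mu(\zeta)+2\re H(z)+\ell_Q
\]
satisfies $u(z)\le V(|z|)$ everywhere, with equality on the droplet. The coincidence set $S:=\{z:u(z)=V(|z|)\}$ is compact, and in case (B) it does not contain $-p$. Near $S$ the function $u$ is in $C^1\cap W^{2,2}$, so $\Delta u=\Delta V$ almost everywhere on $S$. In polar coordinates this reads
\begin{equation}\label{eq polar}
\ud\mu=\one_S\,\frac{\ud q(r)\ud\theta}{2\pi}.
\end{equation}
By uniqueness, $\mu$ and $u$ are symmetric about the real axis.

\subsection{The conformal map}
For $V=r^2$, the function $\partial u$ is the Schwarz function of the complement of $S$, and $H'$ is its quadrature function; cf.\ \cite{LM16,BY25}. For general $V$ we work with
\[
W(z):=z\,\partial u(z)=zH'(z)+z\int\frac{\ud\mu(\zeta)}{z-\zeta}.
\]
This is a continuous self-map of the Riemann sphere. It is meromorphic off $S$ and real on $\R$, with $W(0)=0$ and $W(\infty)=L$. It has exactly one pole, near which
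\begin{equation}\label{eq pole}
\text{(A)}\quad W(z)=tz+1+O(1/z),\qquad\qquad\text{(B)}\quad W(z)=-\frac{cp}{z+p}+O(1).
\end{equation}
Since $V-u$ is minimal on $S$, we have
\begin{equation}\label{eq W real}
W(z)=q(|z|),\qquad z\in S .
\end{equation}
Note also that $r\partial_ru=2\re W$ and $\partial_\theta u=-2\im W$. We denote the upper half-plane by $\C^+$.

\begin{lem}\label{Lem_conformal}
We have $\im W\ge0$ on $\C^+$, and $W$ maps $D:=\{z\in\C^+:\im W(z)>0\}$ conformally onto $\C^+$. Its inverse is
\begin{equation}\label{eq f}
f(w)=M(w)e^{-G(w)},\qquad G(w):=\int_0^L\frac{\rho(s)}{w-s}\ud s,
\end{equation}
for some $\rho:(0,L)\to[0,1]$ with bounded support and integral one.
\end{lem}

\begin{proof}
By \eqref{eq W real}, the harmonic function $\im W$ on $\C^+\setminus S$ vanishes at every boundary point other than the pole. Near the pole, $W$ is injective and real on $\R$, and \eqref{eq pole} shows that $\im W>0$ on the upper side. The minimum principle gives $\im W\ge0$. Its strong form gives $\partial D\subset S\cup\R\cup\{\infty\}$.

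The map $W:D\to\C^+$ is holomorphic and proper. Large values are taken only near the pole, and exactly once. Hence the degree is one, $D$ is connected, and the inverse $f$ exists.

Since $\partial_\theta u=-2\im W$, the function $u(re^{i\theta})$ is nonincreasing in $|\theta|\in[0,\pi]$. This has two consequences, which we also use later.
\begin{itemize}
\item[(P1)] If $re^{i\theta}\in S$ and $|\theta'|\le|\theta|\le\pi$, then $re^{i\theta'}\in S$.
\item[(P2)] The function $u(r)=\max_{|z|=r}u(z)$ is convex in $\log r$. Thus $W$ is nondecreasing on the positive axis, from $0$ to $L$.
\end{itemize}
Together with \eqref{eq W real}, they show that $0\le W\le L$ on $S\cup[0,\infty)$. A cluster point of $f$ at a real point $s$ lies in $\partial D$ and satisfies $W=s$. For $s\notin[0,L]$ it therefore lies on the negative axis. So the boundary values of the bounded harmonic function $\arg f$ equal $\pi$ outside $[0,L]$. We call them $\pi\rho$ on $(0,L)$. In case (A), \eqref{eq pole} gives $\rho(s)=0$ for large $s$.

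The bounded harmonic function $\arg M-\im G$ has the same boundary values. Hence $f=CMe^{-G}$ with a constant $C>0$. By \eqref{eq pole}, as $w\to\infty$ we have $f(w)=(w-1)/t+O(1/w)$ in case (A), and $f(w)=-p-cp/w+O(1/w^2)$ in case (B). In both cases this forces $C=1$ and $\int\rho=1$.
\end{proof}

\subsection{Variational conditions in one dimension}
Let $\rho:(0,L)\to[0,1]$ have bounded support and integral one. Suppose that for some constant $\ell$ the function
\[
E(s):=v(s)-2\int\log|s-y|\rho(y)\ud y-\ell
\]
satisfies
\begin{equation}\label{eq EL}
E\ge0\quad\text{a.e.\ on }\{\rho<1\},\qquad E\le0\quad\text{a.e.\ on }\{\rho>0\}.
\end{equation}
Then $\int E\,(\tilde\rho-\rho)\ge0$ for every competitor $\tilde\rho$, and convexity gives $\rho=\rho_V$.

\begin{prop}\label{Prop_regular}
For regular $V$, the function $\rho$ of Lemma~\ref{Lem_conformal} equals $\rho_V$, and $\mu_Q$ has the form stated in Theorem~\ref{Thm_general}.
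\end{prop}

\begin{proof}
On $\C^+$ let $g(w):=2\re(w\log f(w))-u(f(w))$. Since $(\partial u)(f(w))=w/f(w)$, we obtain $\partial g=\log f=\log M-G$. Hence, for some constant $\ell$,
\[
g(w)=2\re B(w)-2\int\log|w-y|\rho(y)\ud y-\ell .
\]
Thus $g$ extends continuously to $(0,L)$, and $E=g-V^*$ there.

For almost every $s\in(0,L)$, the maximiser $r(s)$ is unique and the limit $z:=f(s+i0)$ exists, with $\arg z=\pi\rho(s)$. Fix such an $s$. Then $z\in\partial D$ and $W(z)=s$, so $z\ne0,\infty$, and
\[
g(s)=2s\log|z|-u(z).
\]
We show that \eqref{eq EL} holds at $s$, and that
\begin{equation}\label{eq inclusion}
r(s)e^{i\pi\rho(s)}\in S\qquad\text{if }\rho(s)>0 .
\end{equation}

\emph{Case 1: $z\in S$.} By \eqref{eq W real} we have $|z|=r(s)$. Hence $g(s)=V^*(s)$, and \eqref{eq inclusion} holds.

\emph{Case 2: $z\notin S$ and $z>0$.} Here $\rho(s)=0$. By (P2), $z$ maximises $2s\log r-u(r)$ over $r>0$. As $u\le V$, we get $g(s)\ge V^*(s)$.

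\emph{Case 3: $z\notin S$ and $z<0$.} Here $\rho(s)=1$. Along the component of $(-\infty,0)\setminus S$ containing $z$, the function $W$ is meromorphic, real and nonconstant, and $\im W\ge0$ above it. So $W$ is strictly increasing there, apart from its jump at the pole. We move from $z$ along the axis, away from the pole.

In case (A), and in case (B) with $z>-p$, we move to the right. Then $W$ increases from $s>0=W(0)$, so we meet a first point $-r_1\in S$ with $0<r_1<|z|$. In case (B) with $z<-p$, we move to the left. Then $W$ decreases from $s<L=W(\infty)$, so we meet a first point $-r_1\in S$ with $r_1>|z|$. The derivative of $2s\log r-u(-r)$ with respect to $\log r$ is $2(s-W(-r))$. In both situations this function therefore increases along our path, and
\[
g(s)\le2s\log r_1-V(r_1)\le V^*(s).
\]

It remains to check \eqref{eq inclusion}. By (P1), the circle of radius $r_1$ lies in $S$. The connected set $D$ lies on the same side of this circle as $z$. On the other side $\im W=0$, so there $u$ is radial and $W$ is locally constant off $S$. Along the positive axis on that side, $W$ runs monotonically from $0$ to $q(r_1)>s$ in the first situation, and from $q(r_1)<s$ to $L$ in the second. An endpoint of the interval on which $W=s$ must then belong to $S$. By \eqref{eq W real} this point is $r(s)$. Since $u$ is radial, $-r(s)\in S$.

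We have proved \eqref{eq EL}, so $\rho=\rho_V$. By \eqref{eq polar}, $\mu$ is the image of $\frac1{2\pi}\ud s\ud\theta$ on $\{(s,\theta):|\theta|<\pi,\ r(s)e^{i\theta}\in S\}$. By \eqref{eq inclusion} and (P1), this set contains $\{|\theta|<\pi\rho(s)\}$ up to a null set. Both sets have measure one, so they agree up to a null set.
\end{proof}

\section{General radial potentials}\label{Sec_general}

We shall use the following elementary principle several times. Let $F_n$ be lower semicontinuous functions on a metrisable space which increase to $F\not\equiv\infty$, and let $F_1$ have compact sublevel sets. Then
\begin{equation}\label{eq monotone}
\min F_n\to\min F,\quad\text{and limit points of minimisers of $F_n$ minimise $F$.}
\end{equation}
Indeed, such a limit point $y$ satisfies $F_k(y)\le\lim_n\min F_n\le\min F$ for every $k$. The principle applies to $I_Q$ and $J_V$, in the weak topology, whenever the external fields increase.

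\subsection{Description of the equilibrium measure}

\begin{prop}\label{Prop_general}
For every $V$ as in \textup{(A)} or \textup{(B)}, the measure $\mu_Q$ has the form stated in Theorem~\ref{Thm_general}.
\end{prop}

\begin{proof}
Choose a regular minorant $\psi_0\le V$. In case (A) one can take $2t'\sqrt{1+r^2}-C$ with some $t'>t$, and in case (B) one can take $L'\log(1+r^2)-C$ with some $L'>L$. Let $(s_j)_{j\ge1}$ be dense in $(0,L)$, and put
\[
\psi_j(r):=2s_j\log r-V^*(s_j),\qquad \check V:=\sup_{j\ge0}\psi_j\le V,\qquad
V_n:=\frac1{k_n}\log\sum_{j=0}^ne^{k_n\psi_j}-2^{-n}.
\]
Take $k_n$ so large that $k_ns_j>1$ for $1\le j\le n$ and $k_n^{-1}\log(n+1)\le2^{-n-1}$. Then $V_n$ is regular and $V_n\uparrow\check V$.

For $n\ge j$ we have $V^*(s_j)\le\check V^*(s_j)\le V_n^*(s_j)\le V^*(s_j)+2^{-n}$. By convexity, $V_n^*\downarrow\check V^*=V^*$ on $(0,L)$, and the maximisers satisfy $r_n(s)\to r(s)$ almost everywhere. Let $Q_n$ and $\check Q$ be the corresponding potentials \eqref{def Q}, and let $\rho_n:=\rho_{V_n}$. By \eqref{eq monotone}, $\mu_{Q_n}\to\mu_{\check Q}$ and $\rho_n\ud s\to\rho_V\ud s$ weakly.

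We need the second convergence in a stronger sense. The conformal maps $f_n$ of Lemma~\ref{Lem_conformal} converge locally uniformly on $\C^+$ to the function $f$ given by \eqref{eq f} with $\rho=\rho_V$. After conjugation by a Cayley transform they become univalent self-maps of the unit disc. By the area formula, their Taylor coefficients satisfy $\sum_kk|a_k|^2\le1$. Hence they converge in the Hardy space $H^2$, and their boundary values converge almost everywhere along a subsequence. The limit $f(s+i0)$ is finite and nonzero almost everywhere, so we may take arguments. Thus $\rho_n\to\rho_V$ almost everywhere along this subsequence, and in $L^1$ by Scheff\'e's lemma.

We can now pass to the limit in Proposition~\ref{Prop_regular}, and find that $\mu_{\check Q}$ has the stated form. Since $\check V^*=V^*$, we have $\check V(r(s))=2s\log r(s)-V^*(s)=V(r(s))$ for almost every $s$. So $Q\ge\check Q$, with equality $\mu_{\check Q}$-almost everywhere. It follows that $\mu_Q=\mu_{\check Q}$.
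\end{proof}

\subsection{Electrostatic energies}

\begin{lem}\label{Lem_energy general}
The identity \eqref{eq energy identity} holds.
\end{lem}

\begin{proof}
Fix $H$, and let $\delta(V):=\min I_Q-\min J_V$. Choose $r_0>0$ with $V(r_0)<\infty$. Put $\chi(r):=\min(1,|r-r_0|)$ and $V_y:=V+y\chi$ for $y\ge0$. We mark the objects attached to $V_y$ by a subscript $y$.

Both $\min I_{Q_y}$ and $\min J_{V_y}$ are concave functions of $y$. The first has the supergradient $\int\chi(|z|)\ud\mu_{Q_y}$. Since
\[
-V_{y'}^*(s)\le-V_y^*(s)+(y'-y)\chi(r_y(s)),
\]
the second has the supergradient $\int\chi(r_y(s))\rho_{V_y}(s)\ud s$. These two numbers agree by Proposition~\ref{Prop_general}. Hence $\delta(V_y)$ does not depend on $y$.

Let $V^{r_0}$ be zero at $r_0$ and infinite elsewhere. As $y\to\infty$, we have $V_y\uparrow V^{r_0}+V(r_0)$ and $V_y^*(s)\downarrow2s\log r_0-V(r_0)$. Adding a constant to $V$ does not change $\delta$, so \eqref{eq monotone} gives $\delta(V)=\delta(V^{r_0})$. Applying this to an everywhere finite $V$, we see that $\delta(V^{r_0})$ does not depend on $r_0$.

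Finally, let $r_0\to0$. For $V=V^{r_0}$ we have $\min I_Q=-\log r_0+O(r_0)$, because $H(0)=0$. On the other hand,
\[
J_{V^{r_0}}(\rho)+\log r_0=J_{V^1}(\rho)+2\log\frac1{r_0}\Big(\int s\rho(s)\ud s-\frac12\Big).
\]
The last bracket vanishes for $\rho=\one_{(0,1)}$ and is positive otherwise. By \eqref{eq monotone}, the minimum of the right-hand side tends to $J_{V^1}(\one_{(0,1)})=\frac32+2\int_0^1B$. Therefore $\delta=-\frac32-2\int_0^1B$.
\end{proof}

\section{Circular hard wall}\label{Sec_wall}

We return to the potential $Q_R$. By uniqueness, $\mu_R$ is invariant under $z\mapsto-z$. The map $z\mapsto\xi=z^2/(1-\tau^2)$ induces a bijection $\mu\mapsto\hat\mu$ from such probability measures to all probability measures. It satisfies $I_{\hat Q}(\hat\mu)=2I_{Q_R}(\mu)+\log(1-\tau^2)$, where
\[
\hat Q(\xi)=V(|\xi|)-2\tau\re\xi,\qquad V(r)=2r\quad(r\le x),\qquad V(r)=\infty\quad(r>x).
\]
This is case (A) with $t=\tau$. We have $r(s)=\min(s,x)$ and
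\begin{equation}\label{eq v wall}
v(s)=-2s\log\tau+2s\log^+\frac sx-2(s-x)_+ .
\end{equation}
By Lemma~\ref{Lem_energy general},
\begin{equation}\label{eq Psi J}
\Psi(R)=\frac12\Big(J_V(\rho_V)+\log\frac\tau{1-\tau^2}\Big)-\frac34 .
\end{equation}

\subsection{Conformal mapping method}
In this section a \emph{solution} is a triple $(a,b,x)$ with $0<a<b$ and $0<x\le b$ which satisfies \eqref{eq ab}. We write
\[
m:=\frac{a+b}2,\qquad\kappa:=\frac{b-a}4,\qquad\lambda:=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a},\qquad
s(\varphi):=m+2\kappa\cos\varphi=\frac\kappa\lambda|1+\lambda e^{i\varphi}|^2 .
\]
The average of $h$ over $\varphi\in(0,\pi)$ is denoted by $\langle h\rangle$. In terms of $\gamma_n:=\langle\log\min(s,x)\cos n\varphi\rangle$, integration by parts gives
\begin{equation}\label{eq gamma}
n\gamma_n=\frac1\pi\int_a^x\sin(n\varphi(y))\frac{\ud y}y,\qquad n\ge1 .
\end{equation}
Since $\sigma(s)=2\kappa\sin\varphi(s)$, the equations \eqref{eq ab} take the form
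\begin{equation}\label{eq ab Fourier}
\gamma_0=\log(\kappa/\tau),\qquad2\kappa\gamma_1=m-1 .
\end{equation}
As $\langle\log s\rangle=\log(\kappa/\lambda)$, $\langle\log s\cos\varphi\rangle=\lambda$ and $m-2\kappa\lambda=\sqrt{ab}$, they are also equivalent to
\begin{equation}\label{eq ab plus}
\Big\langle\log^+\frac sx\Big\rangle=\log\frac\tau\lambda,\qquad
2\kappa\Big\langle\log^+\frac sx\,\cos\varphi\Big\rangle=1-\sqrt{ab}.
\end{equation}

\begin{lem}\label{Lem_parameters}
The solutions with $x\le a$ are $(1-2\tau x,1+2\tau x,x)$ with $x\le1/(1+2\tau)$. The solutions with $a\le x\le b$ form a continuous curve, parametrised by $\varphi_0=\varphi(x)\in[0,\pi]$. At $\varphi_0=\pi$ we have $x=1/(1+2\tau)$, and at $\varphi_0=0$ we have $x=b=1/a=(1+\tau)/(1-\tau)$.
\end{lem}

\begin{proof}
For $x\le a$, the equations \eqref{eq ab Fourier} read $\kappa=\tau x$ and $m=1$. Now fix $\varphi_0\in[0,\pi]$. The first equation in \eqref{eq ab plus} is
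\[
\log\lambda+\frac1\pi\int_0^{\varphi_0}\log\frac{1+\lambda^2+2\lambda\cos\varphi}{1+\lambda^2+2\lambda\cos\varphi_0}\ud\varphi=\log\tau .
\]
The integral is nonnegative and nondecreasing in $\lambda\in(0,1)$. Hence there is a unique root $\lambda\in(0,\tau]$, and it depends continuously on $\varphi_0$. This fixes the ratios $a:x:b$. The left-hand side of the second equation in \eqref{eq ab} is homogeneous of degree one and is at least $\sqrt{ab}>0$, so this equation fixes the scale. For $\varphi_0=0$ we obtain $\lambda=\tau$ and $ab=1$.
\end{proof}

Fix a solution, and define $\rho$ by \eqref{def rho}. Case 1 in the proof of Proposition~\ref{Prop_regular} indicates that the conformal map should have modulus $r(s)$ on $(a,b)$. We therefore define its logarithm by
\begin{equation}\label{def Lambda}
\Lambda(w):=\log\zeta+\gamma_0+2\sum_{n\ge1}\gamma_n\zeta^{-n},\qquad w=m+\kappa\Big(\zeta+\frac1\zeta\Big)\in\C^+,\quad|\zeta|>1 .
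\end{equation}
Since $\gamma_n=O(n^{-2})$, this function is continuous up to the real axis.

\begin{lem}\label{Lem_Lambda}
On $(a,b)$ we have $0<\rho<1$ and $\Lambda(s)=\log\min(s,x)+i\pi\rho(s)$. Moreover $\int\rho=1$, and $\Lambda(w)=\log(w/\tau)-G(w)$ with $G$ as in \eqref{eq f}. Finally,
\begin{equation}\label{eq Lambda prime}
\Lambda'(w)=\frac{T(w)}{\sqrt{(w-a)(w-b)}},\qquad T(w):=1-\frac1\pi\int_a^x\frac{\sigma(y)}{y(w-y)}\ud y,
\end{equation}
where the root behaves like $w$ at infinity.
\end{lem}

\begin{proof}
The boundary values on $(a,b)$ follow from \eqref{eq gamma} and the expansion
\[
K(s,y)=2\sum_{n\ge1}\frac{\sin n\varphi(s)\sin n\varphi(y)}n .
\]
The same computation for the function $\log s$ gives $\frac1\pi\int_a^bK(s,y)\frac{\ud y}y=2\arg(1+\lambda e^{i\varphi(s)})$, which is less than $\varphi(s)$ because $\lambda<1$. As $K\ge0$, we conclude that $0<\pi\rho(s)\le\varphi(s)<\pi$.

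The bounded harmonic function $\im\Lambda$ equals $\pi$ on $(-\infty,a)$ and $0$ on $(b,\infty)$. Hence $\Lambda(w)-\log(w/\tau)+G(w)$ is a real constant. By \eqref{eq ab Fourier}, $\Lambda(w)=\log(w/\tau)-1/w+O(w^{-2})$ at infinity. So the constant vanishes and $\int\rho=1$.

For \eqref{eq Lambda prime}, differentiate \eqref{def Lambda} using $\zeta\ud w/\ud\zeta=\sqrt{(w-a)(w-b)}$. Then apply \eqref{eq gamma} and the identity $2\sum_n\zeta^{-n}\sin n\varphi(y)=\sigma(y)/(w-y)$.
\end{proof}

For $a<x<b$, the numbers $\omega_1,\omega_2$ of Theorem~\ref{Thm_tail} are
\[
\omega_1=\frac1\pi\int_x^b\frac{\ud y}{\sigma(y)},\qquad\omega_2=\frac{\sqrt{ab}}\pi\int_a^x\frac{\ud y}{y\,\sigma(y)} .
\]
Writing $\sigma(y)=(y-a)(b-y)/\sigma(y)$ in \eqref{eq Lambda prime}, we find
\begin{equation}\label{eq T ends}
T(a)=\omega_1+\sqrt{b/a}\,\omega_2,\qquad T(b)=\omega_1+\sqrt{a/b}\,\omega_2 .
\end{equation}
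This remains true for $x\le a$ with $(\omega_1,\omega_2)=(1,0)$, and for $x=b$ with $(\omega_1,\omega_2)=(0,1)$.

\subsection{Variational conditions}

\begin{prop}\label{Prop_wall}
For every solution $(a,b,x)$, we have $\rho=\rho_V$.
\end{prop}

\begin{proof}
By Lemma~\ref{Lem_Lambda}, the function $E$ in \eqref{eq EL} satisfies
\[
\tfrac12E'(s)=\re\Lambda(s)-\log\min(s,x),\qquad s>0 .
\]
This vanishes on $[a,b]$, and we choose $\ell$ so that $E=0$ there. For $s>b$ we have $T(s)\ge T(b)>0$. Hence $\re\Lambda$ increases from the value $\log x$, and $E\ge0$ on $(b,\infty)$. For $s<a$ we have $T(s)\ge1$, while the root in \eqref{eq Lambda prime} is negative. Hence $\re\Lambda(s)\ge\re\Lambda(a)\ge\log\min(s,x)$. So $E'\ge0$ and $E\le0$ on $(0,a)$. This proves \eqref{eq EL}.
\end{proof}

In particular, $x$ determines $(a,b)$ as the interval on which $0<\rho_V<1$. The map $\varphi_0\mapsto x$ of Lemma~\ref{Lem_parameters} is therefore injective, hence a homeomorphism onto $[\frac1{1+2\tau},\frac{1+\tau}{1-\tau}]$. This is the closure of Regime II. Thus $(a,b)$ in Definition~\ref{Def_regimes} exists, is unique, and depends continuously on $R\in(0,1+\tau]$.

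\subsection{Electrostatic energies}
We express the energy through
\[
\mathcal D:=\langle(s-x)_+\rangle,\qquad\mathcal P:=\int(s-x)_+\,\rho(s)\ud s .
\]

\begin{lem}\label{Lem_energy wall}
In \textup{Regimes I} and \textup{II},
\begin{equation}\label{eq Psi DP}
\Psi(R)=\frac12\Big(\log\frac\tau{(1-\tau^2)\kappa}-\mathcal D-\mathcal P\Big),\qquad\Psi'(R)=-\frac{2\mathcal P}R .
\end{equation}
\end{lem}

\begin{proof}
We first compute $\ell$ by averaging the identity $E=0$ over $\varphi$. The average $\langle\log|s-y|\rangle$ equals $\log\kappa$ for $y\in[a,b]$, and $\log\kappa+\operatorname{arccosh}\frac{m-y}{2\kappa}$ for $y<a$. Hence
\[
\int\langle\log|s-y|\rangle\rho(y)\ud y=\log\kappa-m\log\lambda-\sqrt{ab}.
\]
By \eqref{eq v wall} and \eqref{eq ab plus}, we have $\langle v\rangle=-2m\log\lambda+2-2\sqrt{ab}-2\mathcal D$. Therefore
\[
\ell=2-2\log\kappa-2\mathcal D .
\]

Next, since $\rho=1$ on $(0,a)$ and $E=0$ on $[a,b]$, we have $\int(sE)'\rho\ud s=0$. We insert the relation $sv'=v+2(s-x)_+$, and the principal value $\iint\frac s{s-y}\rho(s)\rho(y)\ud s\ud y=\frac12$. This gives $2J_V(\rho)+2\mathcal P=\ell+1$. So $J_V(\rho)=\frac32-\log\kappa-\mathcal D-\mathcal P$, and \eqref{eq Psi J} yields the first formula.

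By \eqref{eq v wall}, $x\,\partial_xv=-2(s-x)_+$. The increment of $\min J_V$ between two values of $x$ lies between the integrals of the increment of $v$ against the two minimisers. These minimisers depend continuously on $x$. Hence $x\,\partial_x\min J_V=-2\mathcal P$, which is the second formula.
\end{proof}

\begin{lem}\label{Lem_pressure}
In \textup{Regimes I} and \textup{II},
\begin{equation}\label{eq P moment}
\mathcal P=\kappa^2(1-2\gamma_2-2\gamma_1^2)+\frac{(1-x)^2}2-\int_a^x(x-s)(1-\rho(s))\ud s .
\end{equation}
In \textup{Regime II}, we also have
\begin{equation}\label{eq P closed}
4\mathcal P=x^2-1+\frac{b(b-x)^2T(b)^2-a(x-a)^2T(a)^2}{b-a}.
\end{equation}
\end{lem}

\begin{proof}
We expand $\tau e^{\Lambda(w)}=we^{-G(w)}$ at infinity. By \eqref{def Lambda} and \eqref{eq ab Fourier}, the coefficient of $1/w$ on the left is $-\kappa^2(1-2\gamma_2-2\gamma_1^2)$. On the right it is $\frac12-\int s\rho$. Since $\mathcal P=\int(s-x)\rho+\int_0^x(x-s)\rho$, we obtain \eqref{eq P moment}.

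For \eqref{eq P closed}, consider
\[
F(w):=w(w-x)^2\Big(\Lambda'(w)-\frac1w\Big)^2 .
\]
By \eqref{eq Lambda prime}, $F$ is meromorphic off $[a,b]$. Its only pole there is at $0$, with residue $x^2$. Since $\Lambda'-1/w=-G'$, we have $F(w)\sim1/w$ at infinity. The singularity of $\Lambda'$ at $x$ is logarithmic. Up to errors $O(|w-a|^{-1/2})$ and $O(|w-b|^{-1/2})$, near the two endpoints $F$ equals
\[
-\frac{a(x-a)^2T(a)^2}{(b-a)(w-a)}\qquad\text{and}\qquad\frac{b(b-x)^2T(b)^2}{(b-a)(w-b)} .
\]
On the upper side of the cut, $\Lambda'-1/s$ equals $i\pi\rho'$ on $(a,x)$ and $i\pi\rho'-1/s$ on $(x,b)$. Hence
\[
-\frac1\pi\int_a^b\im F(s+i0)\ud s=2\int_x^b(s-x)^2\rho'(s)\ud s=-4\mathcal P .
\]
By Cauchy's theorem, this term and the three residues add up to $1$, which is \eqref{eq P closed}.
\end{proof}

\section{Proofs of main results}\label{Sec_proofs}

Theorem~\ref{Thm_general} is the combination of Proposition~\ref{Prop_general} and Lemma~\ref{Lem_energy general}. We now prove the remaining statements.

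\subsection{Proof of Theorem~\ref{Thm_tail}}\label{Subsec_tail}
In Regime III the ellipse lies in the disc, so $\Psi=0$. In Regime I we have $\kappa=\tau x$ and $\mathcal D=1-x$. By \eqref{eq P moment}, $\mathcal P$ then equals
\[
\mathcal P_{\rm I}:=\tau^2x^2+\tfrac12(1-x)^2,
\]
and \eqref{eq Psi DP} gives $\Psi=\Psi_{\rm I}$. In Regime II we have $\mathcal D=(m-x)\omega_1+\sigma(x)/\pi$. The formula in (ii) follows from \eqref{eq Psi DP}, \eqref{eq P closed} and \eqref{eq T ends}.

It remains to prove \eqref{eq LDP}. The event has empty interior in the weak topology of empirical measures, so we argue directly from the eigenvalue densities \cite{LS91,FN08,BF25}. Up to normalisation, for $\beta=2$ and $\beta=4$ these are
\[
\prod_{j<k}|z_j-z_k|^2\prod_je^{-NQ^{\rm e}(z_j)},\qquad
\prod_{j<k}|z_j-z_k|^2\prod_{j\le k}|z_j-\bar z_k|^2\prod_je^{-2NQ^{\rm e}(z_j)} .
\]
For $\beta=1$, consider the sector with $l$ conjugate pairs, parametrised by $\R^{N-2l}\times(\C^+)^l$. Up to a constant independent of $l$, the density there is
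\[
\frac{2^l}{l!\,(N-2l)!}\prod_{j<k}|z_j-z_k|\prod_j\Big(e^{-NQ^{\rm e}(z_j)}\,e^{y_j^2}\operatorname{erfc}(y_j)\Big)^{1/2},\qquad y_j:=\sqrt{\frac{2N}{1-\tau^2}}\,|\im z_j| .
\]
Here the products run over all $N$ eigenvalues, and $C^{-1}(1+y)^{-1}\le e^{y^2}\operatorname{erfc}(y)\le1$ for $y\ge0$. For $R\in(0,\infty]$, let $Z_N(R)$ be the total integral of these densities over $|z_1|,\dots,|z_N|\le R$. It suffices to show that
\begin{equation}\label{eq free energy}
\lim_{N\to\infty}N^{-2}\log Z_N(R)=-\tfrac\beta2\min I_{Q_R}.
\end{equation}

For the upper bound, let $\Pi_n:=\prod_{j\ne k}|z_j-z_k|\prod_je^{-(n-1)Q_R(z_j)}$ for $n$ points. The theorem on weighted Fekete points \cite[Theorem~III.1.3]{ST97} states that $n^{-2}\log\max\Pi_n\to-\min I_{Q_R}$. For $\beta=1,2,4$, the density is at most $\Pi_N^{1/2}$, $\Pi_N$ and $\Pi_{2N}^{1/2}$ respectively, times a function whose integral is at most $e^{O(N)}$. For $\beta=4$ the $2N$ points are the $z_j$ and their conjugates. This proves the upper bound.

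For the lower bound, let $\nu$ be a conjugation-invariant probability measure with bounded density and compact support in $\{|z|<R\}$. For $\beta=2,4$, apply Jensen's inequality with respect to $\nu^{\otimes N}$. For $\beta=1$, keep only the sector $l=\lfloor N/2\rfloor$. Sample the $l$ points independently from $2\nu|_{\C^+}$, and the real eigenvalue, if there is one, uniformly from a fixed small interval about $0$. In each case
\[
\log Z_N(R)\ge-\tfrac\beta2N^2I_{Q_R}(\nu)-O(N\log N).
\]
Finally, we take for $\nu$ a slight contraction of $\mu_R$, convolved with a narrow radial mollifier. Convolution does not increase the logarithmic energy, so $I_{Q_R}(\nu)$ can be made arbitrarily close to the minimum. This proves \eqref{eq free energy}. \qed

\subsection{Proof of Theorem~\ref{Thm_droplet}}
The description of $\mu_R$ follows from Propositions~\ref{Prop_general} and~\ref{Prop_wall} by undoing the substitution $\xi=z^2/(1-\tau^2)$. The range $s<x$ gives the two-dimensional part, and the range $s>x$ gives the part on the wall.

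In Regime I we have $\pi\rho=\varphi$ on $(a,b)$. For $|\theta|<\pi/2$, the set of $s>x$ with $\pi\rho(s)>2|\theta|$ is then the interval $(x,1+2\tau x\cos2\theta)$. This proves (i).

In Regime II the two arcs have half-opening $\frac\pi2\max_{s\ge x}\rho(s)<\frac\pi2$. The two-dimensional part meets the wall in arcs of half-opening $\frac\pi2\rho(x)$. By \eqref{eq Lambda prime},
\begin{equation}\label{eq rho prime}
\pi\rho'(s)=-T(s)/\sigma(s),\qquad x<s<b,
\end{equation}
and $T(s)\to-\infty$ as $s\downarrow x$. Hence $\max_{s\ge x}\rho(s)>\rho(x)$, which proves (ii).

\subsubsection*{The edge $R=1+\tau$}
Let $\varepsilon:=b-x$, which tends to $0$. Both averages in \eqref{eq ab plus} are $O(\varepsilon^{3/2})$. Hence $b=\frac{1+\tau}{1-\tau}+O(\varepsilon^{3/2})$, and so $\varepsilon\sim2(1+\tau-R)/(1-\tau)$. Moreover $b-a\to4\tau/(1-\tau^2)$, and $T(b)\to(1-\tau)/(1+\tau)$ by \eqref{eq T ends}. For $x<s<b$,
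\[
|T(s)-T(b)|\le C\varepsilon\int_a^x\frac{\ud y}{(s-y)\sqrt{b-y}}\le C'\sqrt\varepsilon\,\Big(1+\log\frac\varepsilon{s-x}\Big).
\]
Using \eqref{eq rho prime} and integrating by parts, we obtain
\[
\mathcal P=\frac1{2\pi}\int_x^b\frac{(s-x)^2T(s)}{\sigma(s)}\ud s\sim\frac{8\,T(b)\,\varepsilon^{5/2}}{15\pi\sqrt{b-a}}\sim\frac{16\sqrt2\,(1+\tau-R)^{5/2}}{15\pi(1-\tau)\sqrt{\tau(1+\tau)}} .
\]
Integrating $\Psi'=-2\mathcal P/R$ gives \eqref{eq upper exponent}.

\subsubsection*{The point $R=R_{\rm c}$}
Now let $\varepsilon:=x-a$, which tends to $0$, and put $\eta:=\log^+(x/s)$. This function is of size $O(\varepsilon)$ and vanishes unless $\pi-\varphi=O(\sqrt\varepsilon)$. In that range $s-a\sim\kappa(\pi-\varphi)^2$. By \eqref{eq ab Fourier}, $\kappa=\tau xe^{-\langle\eta\rangle}$. For $n\ge1$ we have $\gamma_n=-\langle\eta\cos n\varphi\rangle=O(\varepsilon^{3/2})$. It follows that $a=1-2\tau x+O(\varepsilon^{3/2})$, and so $\varepsilon\sim2(R/R_{\rm c}-1)$. Furthermore,
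\[
\kappa^2(1-2\gamma_2-2\gamma_1^2)-\tau^2x^2=-4\tau^2x^2\langle\eta\sin^2\varphi\rangle+O(\varepsilon^3)\sim-\frac{8\tau\,\varepsilon^{5/2}}{15\pi\sqrt\kappa}.
\]
By \eqref{def rho}, $\pi(1-\rho(s))=\sqrt{(s-a)/\kappa}+O(\varepsilon)$ uniformly on $(a,x)$. Hence
\[
\int_a^x(x-s)(1-\rho(s))\ud s\sim\frac{4\,\varepsilon^{5/2}}{15\pi\sqrt\kappa}.
\]
Since $\kappa\to\tau/(1+2\tau)$, formula \eqref{eq P moment} gives
\[
\mathcal P-\mathcal P_{\rm I}\sim-\frac{4(1+2\tau)^{3/2}}{15\pi\sqrt\tau}\,\varepsilon^{5/2}.
\]
Integrating $(\Psi-\Psi_{\rm I})'=-2(\mathcal P-\mathcal P_{\rm I})/R$ from $R_{\rm c}$ gives \eqref{eq lower exponent}. \qed

\subsection{Proof of Corollary~\ref{Cor_moments}}
The expectation is $p^{2cN^2}$ times the ratio of the partition functions of the potentials $Q$ and $Q_0(z):=V(|z|)$. Each of these is finite and continuous near its droplet, and $e^{-Q}$ and $e^{-Q_0}$ are integrable. The proof of \eqref{eq free energy} for $\beta=2$ therefore applies, without the contraction. It shows that the limit equals $2c\log p+\min I_{Q_0}-\min I_Q$.

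The minimiser of $I_{Q_0}$ is rotation invariant. Let $\nu$ be a rotation-invariant measure whose modulus has the quantile function $\tilde r$. The average of $\log|z-\zeta|$ over rotations of $z$ is $\log\max(|z|,|\zeta|)$, so
\[
I_{Q_0}(\nu)=\int_0^1\big(V(\tilde r(s))-2s\log\tilde r(s)\big)\ud s\ge-\int_0^1V^*(s)\ud s,
\]
with equality for $\tilde r=r$. Since $J_V(\one_{(0,1)})=\frac32+\int_0^1(2B-V^*)$, the corollary follows from \eqref{eq energy identity}. \qed

\begin{thebibliography}{99}

\bibitem{ATW14} R. Allez, J. Touboul and G. Wainrib, \emph{Index distribution of the Ginibre ensemble}, J. Phys. A \textbf{47} (2014), arXiv:1310.5039.

\bibitem{ASZ14} S. N. Armstrong, S. Serfaty and O. Zeitouni, \emph{Remarks on a constrained optimization problem for the Ginibre ensemble}, Potential Anal. \textbf{41} (2014), arXiv:1304.1964.

\bibitem{BBLM15} F. Balogh, M. Bertola, S.-Y. Lee and K. T.-R. McLaughlin, \emph{Strong asymptotics of the orthogonal polynomials with respect to a measure supported on the plane}, Comm. Pure Appl. Math. \textbf{68} (2015).

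\bibitem{BM15} F. Balogh and D. Merzi, \emph{Equilibrium measures for a class of potentials with discrete rotational symmetries}, Constr. Approx. \textbf{42} (2015).

\bibitem{BDG01} G. Ben Arous, A. Dembo and A. Guionnet, \emph{Aging of spherical spin glasses}, Probab. Theory Related Fields \textbf{120} (2001).

\bibitem{BCM26} S.-S. Byun, C. Charlier and P. Moreillon, \emph{Equilibrium measure for the truncated unitary ensemble with a point charge}, arXiv:2611.36072.

\bibitem{BF25} S.-S. Byun and P. J. Forrester, \emph{Progress on the study of the Ginibre ensembles}, KIAS Springer Ser. Math., Springer, 2025.

\bibitem{BFL25} S.-S. Byun, P. J. Forrester and S. Lahiry, \emph{Properties of the one-component Coulomb gas on a sphere with two macroscopic external charges}, preprint, 2025.

\bibitem{BLO26} S.-S. Byun, Y.-W. Lee and S. Oh, \emph{Upper tail large deviations for extremal eigenvalues of the real, complex and symplectic elliptic Ginibre matrices}, arXiv:2603.16339.

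\bibitem{BLY26} S.-S. Byun, Y.-W. Lee and E. Yoo, \emph{Confinement transitions in half-space constrained Riesz gases}, arXiv:2608.11813.

\bibitem{BY25} S.-S. Byun and E. Yoo, \emph{Three topological phases of the elliptic Ginibre ensembles with a point charge}, arXiv:2502.02948.

\bibitem{Ch23} C. Charlier, \emph{Hole probabilities and balayage of measures for planar Coulomb gases}, arXiv:2311.15285.

\bibitem{CFLV17} F. D. Cunden, P. Facchi, M. Ligab\`o and P. Vivo, \emph{Universality of the third-order phase transition in the constrained Coulomb gas}, J. Stat. Mech. (2017).

\bibitem{CMV16} F. D. Cunden, F. Mezzadri and P. Vivo, \emph{Large deviations of radial statistics in the two-dimensional one-component plasma}, J. Stat. Phys. \textbf{164} (2016).

\bibitem{DM06} D. S. Dean and S. N. Majumdar, \emph{Large deviations of extreme eigenvalues of random matrices}, Phys. Rev. Lett. \textbf{97} (2006).

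\bibitem{DS97} P. D. Dragnev and E. B. Saff, \emph{Constrained energy problems with applications to orthogonal polynomials of a discrete variable}, J. Anal. Math. \textbf{72} (1997).

\bibitem{FN08} P. J. Forrester and T. Nagao, \emph{Skew orthogonal polynomials and the partly symmetric real Ginibre ensemble}, J. Phys. A \textbf{41} (2008).

\bibitem{GM25} A. Graven and N. G. Makarov, \emph{Quadrature domains and the Faber transform}, preprint, 2025.

\bibitem{HM13} H. Hedenmalm and N. Makarov, \emph{Coulomb gas ensembles and Laplacian growth}, Proc. Lond. Math. Soc. \textbf{106} (2013).

\bibitem{KSW96} V. A. Kazakov, M. Staudacher and T. Wynter, \emph{Character expansion methods for matrix models of dually weighted graphs}, Comm. Math. Phys. \textbf{177} (1996).

\bibitem{LM16} S.-Y. Lee and N. G. Makarov, \emph{Topology of quadrature domains}, J. Amer. Math. Soc. \textbf{29} (2016).

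\bibitem{LS91} N. Lehmann and H.-J. Sommers, \emph{Eigenvalue statistics of random real matrices}, Phys. Rev. Lett. \textbf{67} (1991).

\bibitem{OS05} A. Yu. Orlov and T. Shiota, \emph{Schur function expansion for normal matrix model and associated discrete matrix models}, Phys. Lett. A \textbf{343} (2005).

\bibitem{Ra96} E. A. Rakhmanov, \emph{Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable}, Sb. Math. \textbf{187} (1996).

\bibitem{ST97} E. B. Saff and V. Totik, \emph{Logarithmic potentials with external fields}, Springer, 1997.

\bibitem{XZ25} Y. Xu and Q. Zeng, \emph{Large deviations for the extremal eigenvalues of Ginibre ensembles}, arXiv:2512.12711.

\end{thebibliography}

\end{document}
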